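\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cP}{{\cal P}}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{Phase rigidity spectrum of open chaotic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotic billiard that is driven through $n$ of its $N$ propagating modes supports an $n$-dimensional space of scattering states. We calculate the joint distribution of the eigenvalues of the phase rigidity in this space, in closed form for all $n$ and $N$. For $n\le N/2$ we also obtain the joint distribution of all scalar products of the states and their time reverses. These results contain the known formula for one state and two modes and the known Gaussian limit. When $n$ and $N$ are both large, we find the density of the eigenvalues, the largest rigidity that can be reached by shaping the incoming wave, and its fluctuations at the threshold $n=N/2$, above which pure standing waves can be excited.
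\end{abstract}

\maketitle

The field in a flat microwave cavity can be mapped in amplitude and phase, and it obeys the same equation as the wavefunction of a quantum billiard. If the ray dynamics is chaotic, the field resembles a random superposition of plane waves \cite{berry}. In a closed cavity it is a standing wave. When waveguides are attached and power flows between them, it acquires a travelling component \cite{pnini,barth}. The balance of the two is measured by
\begin{equation}
  \rho=\frac{\int d{\bf r}\,\psi({\bf r})^2}{\int d{\bf r}\,|\psi({\bf r})|^2},
\end{equation}
with integrals over the cavity. The phase rigidity $|\rho|^2$ \cite{vanlangen} is one for a standing wave and zero for a fully complex wave. Its fluctuations produce intensity correlations that extend over the whole cavity \cite{falko,vanlangen}.

For an open billiard with $N$ propagating modes, Brouwer \cite{brouwer} expressed $\rho$, and the scalar products of different scattering states, in terms of the Wigner-Smith time-delay matrix. He obtained the distribution of $\rho$ in closed form for $N=2$ and numerically for larger $N$. For several states he found some moments at $N=2$ and a Gaussian limit at $N\gg1$. The predicted long-range correlations were observed by Kim {\em et al.}\ \cite{kim}. Later work found a numerical correlation between rigidity and transmission \cite{bulgakov}, applied the rigidity to reverberation chambers \cite{gros}, and derived the interior intensity distribution when time-reversal symmetry is broken \cite{safonova}. A recent review of chaotic scattering is Ref.\ \onlinecite{review}.

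Experiments can now shape the incoming wave by driving several modes coherently \cite{rotter}. This calls for the joint statistics of many states. Let $\psi_1,\ldots,\psi_n$ be the scattering states of the $n$ driven modes, with unit incoming flux, and let
\begin{equation}
  \cQ_{\mu\nu}=\int d{\bf r}\,\psi_\mu^*\psi_\nu,\qquad
  \cR_{\mu\nu}=\int d{\bf r}\,\psi_\mu\psi_\nu .
\end{equation}
Division by $(\cQ_{\mu\mu}\cQ_{\nu\nu})^{1/2}$ gives the quantities $n_{\mu\nu}$ and $\rho_{\mu\nu}$ of Ref.\ \onlinecite{brouwer}. The state $\sum_\mu a_\mu\psi_\mu$ has $\rho=a^\T\cR a/a^\dagger\cQ a$. By Takagi's factorization of a complex symmetric matrix, there is a basis of states in which
\begin{equation}
  \cQ=1,\qquad \cR={\rm diag}\,(\sqrt{x_1},\ldots,\sqrt{x_n}),
  \label{eq:canon}
\end{equation}
with $0\le x_j\le1$. We call the $x_j$ the {\em proper rigidities}. They are the phase rigidities of these basis states, and the largest of them is the maximum of $|\rho|^2$ over all incoming waves. In statistics, the same construction defines the circularity or impropriety coefficients of a complex random vector \cite{andersson,chatelain}.

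In this letter we calculate the joint distribution of the proper rigidities for all $n$ and $N$, Eq.\ (\ref{eq:main}), and the joint distribution of $\cQ$ and $\cR$ for $n\le N/2$, Eq.\ (\ref{eq:overlaps}). To our knowledge neither has been obtained before. We then treat the limit in which a finite fraction of many modes is driven, where the Gaussian approximation fails, and find the maximal rigidity, Eqs.\ (\ref{eq:edge}) and (\ref{eq:threshold}).

We work in the regime of Ref.\ \onlinecite{brouwer}: a lossless, time-reversal symmetric billiard with small, ideally coupled openings, described by random-matrix theory. We use two known results. First, $\cQ$ and $\cR$ are the upper left $n\times n$ blocks of $U^\dagger\hat\tau U$ and $U^\T\hat\tau U$, where $S=U^\T U$ is the scattering matrix and $\hat\tau$ is the diagonal matrix of proper delay times \cite{brouwer}. Second, $U$ is uniformly distributed in the unitary group and independent of the rates $\gamma_j=1/\tau_j$, which have the density \cite{bfb}
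\begin{equation}
  P(\gamma)\propto|\Delta(\gamma)|\prod_{j=1}^N\gamma_j^{N/2}e^{-\gamma_j/2}.
  \label{eq:bfb}
\end{equation}
Here $\Delta(\gamma)=\prod_{i<j}(\gamma_i-\gamma_j)$, and the unit of time is $N$ times the mean delay time.

The first step reduces the problem to a single Wishart matrix. We write $\cW_M(C)$ for the distribution of $\sum_{k=1}^M\xi_k\xi_k^\T$, where the $\xi_k$ are independent real Gaussian $d$-vectors with zero mean and covariance $C$. Its density is
\begin{equation}
  P(G)\propto(\det C)^{-\frac M2}(\det G)^{\frac{M-d-1}2}e^{-\frac12\tr C^{-1}G},
  \label{eq:wishart}
\end{equation}
with a constant that does not depend on $C$. Replace $U$ by $OU$, where $O$ is an independent, uniformly distributed orthogonal matrix. This changes neither $S$ nor the distribution of $U$, and it replaces $\hat\tau$ by $\Sigma=O^\T\hat\tau O$. By Eq.\ (\ref{eq:bfb}), $\Sigma^{-1}$ has the distribution $\cW_{2N+1}(1)$, independently of $U$. For a fixed real $N\times d$ matrix $X$ of rank $d$ it follows that
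\begin{align}
  (X^\T\Sigma X)^{-1}&\sim\cW_{N+d+1}\big((X^\T X)^{-1}\big),
  \label{eq:comp1}\\
  X^\T\Sigma^{-1}X&\sim\cW_{2N+1}(X^\T X),
  \label{eq:comp2}
\end{align}
see Theorems 3.2.11 and 3.2.5 of Ref.\ \onlinecite{muirhead}.

For a Hermitian matrix $A$ and a symmetric matrix $B$ we define
\begin{equation}
  G(A,B)=\begin{pmatrix}A&B^*\\B&A^*\end{pmatrix},\qquad
  \Omega=\frac1{\sqrt2}\begin{pmatrix}1&1\\i&-i\end{pmatrix}.
\end{equation}
The map $G\to\Omega G\Omega^\dagger$ is a linear bijection onto the real symmetric matrices, and we identify each $G$ with its image. A change of basis $g$ acts as
\begin{equation}
  D_g^\dagger\,G(A,B)\,D_g=G(g^\dagger Ag,\,g^\T Bg),
  \label{eq:action}
\end{equation}
where $D_g={\rm diag}\,(g,g^*)$ is also real under this identification. Every positive definite $G$ can be brought to the form (\ref{eq:canon}), and we call the resulting $x_j$ its invariants. Inverting this form shows that $G$ and $G^{-1}$ have the same invariants. Equation (\ref{eq:action}) shows that the distribution of the invariants of a $\cW_M(C)$ matrix depends on $C$ only through the invariants of $C$.

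For $2n\le N$, let $u$ consist of the first $n$ columns of $U$, so that $r=u^\T u$ is the reflection matrix of the driven modes. With $X=\sqrt2\,({\rm Re}\,u,{\rm Im}\,u)$ we have $X^\T\Sigma X=G(\cQ,\cR)$ and $X^\T X=G(1,r)$. By Eq.\ (\ref{eq:comp1}), at fixed $U$ the matrix $G(\cQ,\cR)^{-1}$ has the distribution $\cW_{N+2n+1}(G(1,r)^{-1})$.

For $2n>N$, let $u$ consist instead of the last $N-n$ columns of $U$, and define $r$ and $X$ as before. The driven states have the same scalar products as the first $n$ columns of $\Sigma^{1/2}U$. These span a space $V$ whose orthogonal complement $V^\perp$ is spanned by $\Sigma^{-1/2}u$. If the columns of $v$ and $v'$ are orthonormal bases of $V$ and $V^\perp$, the matrix $(v,v')^\T(v,v')$ is unitary. Its diagonal blocks $v^\T v$ and $v'^\T v'$ therefore have the same singular values, apart from $2n-N$ additional unit singular values of $v^\T v$. Thus $2n-N$ proper rigidities equal one: they belong to pure standing waves. We omit them from now on. The others are the invariants of $X^\T\Sigma^{-1}X$. Its distribution is given by Eq.\ (\ref{eq:comp2}), where we may replace the covariance $G(1,r)$ by its inverse.

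Both cases are covered by setting
\begin{equation}
  p=\min(n,N-n),\quad M=N+1+\min(2n,N).
  \label{eq:pM}
\end{equation}
At fixed $S$, the proper rigidities $x_1,\ldots,x_p$ are distributed as the invariants of a $2p\times2p$ matrix $G(A,B)$ with density
\begin{align}
  P(A,B|r)\propto{}&\det(1-r^\dagger r)^{\frac M2}\,[\det G(A,B)]^{\frac{M-2p-1}2}
  \nonumber\\
  &\times e^{-\tr A}\,\big|e^{-\frac12\tr rB^\dagger}\big|^2 .
  \label{eq:cond}
\end{align}

The eigenvalues $T_j$ of $1-r^\dagger r$ are the transmission eigenvalues between driven and undriven modes. Their density is proportional to $|\Delta(T)|\prod_jT_j^{(N-2p-1)/2}$ \cite{beenakker}. In particular they are almost surely nonzero, so that $X$ has full rank. For $c>p$, let $\mu_c$ be the probability measure proportional to $\det(1-z^\dagger z)^{c-p-1}dz$ on complex symmetric $p\times p$ matrices with $z^\dagger z<1$. Under $\mu_c$ the eigenvalues $x_j$ of $z^\dagger z$ have the density $Z_c^{-1}|\Delta(x)|\prod_j(1-x_j)^{c-p-1}$ on $[0,1]^p$, where Selberg's integral gives
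\begin{equation}
  Z_c=\prod_{j=1}^p
  \frac{\Gamma(\frac{j+1}2)\,\Gamma(\frac{j+2}2)\,\Gamma(c-p+\frac{j-1}2)}
       {\Gamma(\frac32)\,\Gamma(c-\frac{p-j}2)} .
\end{equation}
The distribution of $r$ is invariant under $r\to g^\T rg$ for unitary $g$, so it is $\mu_{(N+1)/2}$.

The second step is to integrate Eq.\ (\ref{eq:cond}) over $r$ and $A$. We use the following results of Hua and of Faraut and Kor\'anyi \cite{fk}. Under $z\to g^\T zg$, the polynomials in a symmetric matrix $z$ split into inequivalent irreducible spaces $\cP_\kappa$, labeled by partitions $\kappa=(\kappa_1,\ldots,\kappa_p)$. The character of $\cP_\kappa$ is the Schur function $s_{2\kappa}(g)$. The corresponding expansion of the exponential is
\begin{equation}
  e^{\tr zB^\dagger}=\sum_\kappa K_\kappa(z,B),\quad
  K_\kappa(z,z)=\frac{C_\kappa(z^\dagger z)}{|\kappa|!},
  \label{eq:expand}
\end{equation}
where $K_\kappa$ is the reproducing kernel of $\cP_\kappa$, $C_\kappa$ is the zonal polynomial, and $|\kappa|=\sum_i\kappa_i$. For a distribution of $z$ that is invariant under unitary $g$,
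\begin{equation}
  \langle K_\kappa(z,B)K_{\kappa'}(z,B)^*\rangle
  =\delta_{\kappa\kappa'}\,\alpha_\kappa K_\kappa(B,B).
  \label{eq:orth}
\end{equation}
For the measure $\mu_c$, and for the uniform measure on the unitary orbit of a fixed $r$, one has respectively
\begin{equation}
  \alpha_\kappa=\frac1{(c)_\kappa},\qquad
  \alpha_\kappa=\frac{C_\kappa(r^\dagger r)}{(\frac{p+1}2)_\kappa\,C_\kappa(1)} .
  \label{eq:alpha}
\end{equation}
Here $(c)_\kappa=\prod_i(c-\frac{i-1}2)_{\kappa_i}$ is a product of rising factorials. The Gauss hypergeometric function of matrix argument is \cite{muirhead}
\begin{equation}
  {}_2F_1(a,b;c;x)=\sum_\kappa
  \frac{(a)_\kappa(b)_\kappa}{(c)_\kappa}\,\frac{C_\kappa(x)}{|\kappa|!},
\end{equation}
and the Bessel function ${}_0F_1(c;x)$ is the same series without $(a)_\kappa(b)_\kappa$.

The first factor in Eq.\ (\ref{eq:cond}) turns the measure $\mu_{(N+1)/2}$ into $(Z_c/Z_{(N+1)/2})\,\mu_c$, where from now on
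\begin{equation}
  c=\tfrac12(N+M+1)=N+1+\min(n,N/2).
\end{equation}
Equations (\ref{eq:expand})--(\ref{eq:alpha}) give
\begin{equation}
  \int d\mu_c(r)\,\big|e^{-\frac12\tr rB^\dagger}\big|^2
  ={}_0F_1(c;\tfrac14B^\dagger B).
  \label{eq:bessel}
\end{equation}
For $2n\le N$ we have $G(A,B)=G(\cQ,\cR)^{-1}$, and the inversion has Jacobian $[\det G(\cQ,\cR)]^{-2n-1}$. The joint density of all scalar products is therefore
\begin{equation}
  P(\cQ,\cR)\propto
  \frac{e^{-\tr A}\;{}_0F_1(N+n+1;\frac14B^\dagger B)}
       {[\det G(\cQ,\cR)]^{N/2+2n+1}}
  \label{eq:overlaps}
\end{equation}
on $G(\cQ,\cR)>0$, with $A=[\cQ-\cR^*(\cQ^*)^{-1}\cR]^{-1}$ and $B=-(\cQ^*)^{-1}\cR A$. For $2n>N$ no such density exists, because $G(\cQ,\cR)$ has rank at most $N$.

To find the invariants, for any $n$, we substitute $B=g^\T zg$ with $g=A^{1/2}$. The $x_j$ are then the eigenvalues of $z^\dagger z$. We have $dB=(\det A)^{p+1}dz$ and $\det G(A,B)=(\det A)^2\det(1-z^\dagger z)$, so $A$ appears with the complex Wishart weight $(\det A)^{M-p}e^{-\tr A}$. We need the average of $K_\kappa(B,B)$ with this weight.

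Since $\tr\,(g^\T zg)(g^\T z'g)^\dagger=\tr A^\T zAz'^\dagger$ for all symmetric $z$ and $z'$, Eq.\ (\ref{eq:expand}) implies $K_\kappa(B,B)=K_\kappa(A^\T zA,z)$. The operator $F(z)\to\langle F(A^\T zA)\rangle_A$ commutes with the unitary group. By Schur's lemma it acts on $\cP_\kappa$ as the number $\langle s_{2\kappa}(A)\rangle_A/s_{2\kappa}(1)$, which is known to be $\prod_i(M-i+1)_{2\kappa_i}$ \cite{james}. With $(a)_{2k}=4^k(\frac a2)_k(\frac{a+1}2)_k$ we obtain
\begin{equation}
  \langle C_\kappa(\tfrac14B^\dagger B)\rangle_A
  =(\tfrac M2)_\kappa(\tfrac{M+1}2)_\kappa\,C_\kappa(x).
  \label{eq:Aavg}
\end{equation}

All terms of the series (\ref{eq:bessel}) are nonnegative, so we may integrate them one by one. The constant in Eq.\ (\ref{eq:cond}) is fixed by the case $r=0$, in which $z$ has the distribution $\mu_{(M+1)/2}$. Hence
\begin{align}
  P(x)={}&\frac{Z_c\,|\Delta(x)|}{Z_{(N+1)/2}Z_{(M+1)/2}}
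  \prod_{j=1}^p(1-x_j)^{\frac{M-2p-1}2}
  \nonumber\\
  &\times{}_2F_1\big(\tfrac M2,\tfrac{M+1}2;c;x\big).
\end{align}
Euler's relation states that ${}_2F_1(a,b;c;x)$ equals $\det(1-x)^{c-a-b}\,{}_2F_1(c-a,c-b;c;x)$ \cite{muirhead}. It gives our main result,
\begin{align}
  P(x_1,\ldots,x_p)={}&\frac{Z_c\,|\Delta(x)|}{Z_{(N+1)/2}Z_{(M+1)/2}}
  \prod_{j=1}^p(1-x_j)^{\frac{|N-2n|-1}2}
  \nonumber\\
  &\times{}_2F_1\big(\tfrac N2,\tfrac{N+1}2;c;x\big),
  \label{eq:main}
\end{align}
for the unordered proper rigidities and all $1\le n<N$. Up to normalization, the first line is the density of the reflection eigenvalues $1-T_j$. It would be the whole answer if all delay times were equal. Their fluctuations produce the second line, which increases with every $x_j$.

Equation (\ref{eq:main}) contains both closed forms for $P(\rho)$ of Ref.\ \onlinecite{brouwer}. For $n=1$ put $s=(1-x)^{1/2}$. The derivative of $x^{N+1}{}_2F_1(\frac N2,\frac{N+1}2;N+2;x)$ is $(N+1)x^N{}_2F_1(\frac N2,\frac{N+1}2;N+1;x)$, and the last hypergeometric function equals $[2/(1+s)]^N$. One integration gives
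\begin{equation}
  P(\rho)=\frac{P(x)}\pi=\frac{2^{N-1}(N-1)}{\pi(N+1)}\,
  \frac{s^{N-3}[1+(N+1)s]}{(1+s)^{N+1}} .
  \label{eq:single}
\end{equation}
At $N=2$ this is Brouwer's result $(6+2/s)/[3\pi(1+s)^3]$. For fixed $n$, $N\to\infty$, and $x_j$ of order $1/N$, the hypergeometric function tends to $\exp(N\sum_jx_j/4)$. Then $P(x)\propto|\Delta(x)|\exp(-N\sum_jx_j/4)$, which corresponds to his Gaussian distribution of $\rho_{\mu\nu}$.

The basis (\ref{eq:canon}) also simplifies the spatial statistics. In the plane-wave ansatz of Refs.\ \onlinecite{berry,brouwer}, the fields at given $\cQ$ and $\cR$ are jointly Gaussian, with covariances proportional to these matrices. The basis states are then independent at given $x$, so Eq.\ (\ref{eq:main}) determines their full joint distribution. For example, the normalized intensity $I_j$ has second moment $2+x_j$. For $j\neq k$ the covariance of $I_j({\bf r})^2$ and $I_k({\bf r}')^2$ is thus ${\rm cov}\,(x_j,x_k)$ at every separation. We use this ansatz nowhere else.

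So far we have averaged over the scattering matrix. If $S$ has been measured, one can ask what it implies for the field inside. The distribution of the $x_j$ depends on $r$ only through the $T_j$, so we may average Eq.\ (\ref{eq:cond}) over the unitary orbit of $r$. The second formula in Eq.\ (\ref{eq:alpha}), together with Eq.\ (\ref{eq:Aavg}), gives
\begin{align}
  P(x|S)={}&\frac{|\Delta(x)|}{Z_{(M+1)/2}}
  \prod_{j=1}^pT_j^{\frac M2}(1-x_j)^{\frac{M-2p-1}2}
  \nonumber\\
  &\times\sum_\kappa
  \frac{(\frac M2)_\kappa(\frac{M+1}2)_\kappa}{(\frac{p+1}2)_\kappa}\,
  \frac{C_\kappa(1-T)\,C_\kappa(x)}{|\kappa|!\,C_\kappa(1)} .
  \label{eq:givenS}
\end{align}
In statistical terms, the proper rigidities are estimates of the reflection eigenvalues from $M$ Gaussian samples. That sampling problem was studied in Refs.\ \onlinecite{andersson,chatelain}, and we claim no priority for Eq.\ (\ref{eq:givenS}) as a statement about Wishart matrices. Our use of zonal polynomials follows the treatment of canonical correlations by Constantine and James \cite{constantine,james}.

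For the remaining results we use a matrix form of this statement. Let $C$ have invariants $1-T_j$, let $W\sim\cW_M(1)$ be independent of $C$, and put $G=C^{1/2}WC^{1/2}$. Let $J$ be the real orthogonal matrix that represents ${\rm diag}\,(i,-i)$, so that $J^\T G(A,B)J=G(A,-B)$. Since $J$ commutes with every $D_g$, the eigenvalues of
\begin{equation}
  L=G^{-1/2}J^\T GJ\,G^{-1/2}
\end{equation}
can be read off from the form (\ref{eq:canon}). They are
\begin{equation}
  \lambda_j^{\pm1},\qquad
  \lambda_j=\frac{1+\sqrt{x_j}}{1-\sqrt{x_j}} .
  \label{eq:lambda}
\end{equation}
They are also the squared singular values of $W^{1/2}YW^{-1/2}$, where $Y=C^{1/2}JC^{-1/2}$. The squared singular values of $Y$ itself are given by Eq.\ (\ref{eq:lambda}) with $1-T_j$ in place of $x_j$.

A first consequence is a sum rule. Differentiating the Wishart mean $\langle G^{-1}\rangle=C^{-1}/(M-2p-1)$ with respect to $C^{-1}$ gives
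\[
  \langle W_{ij}(W^{-1})_{kl}\rangle=
  \frac{M\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}}{M-2p-1}.
\]
Since $Y^2=-1$ and $\tr Y=0$, the mean of $\tr L$ at fixed $C$ is $(M\tr Y^\T Y+2p)/(M-2p-1)$. With $\lambda_j+\lambda_j^{-1}=4/(1-x_j)-2$ this becomes
\begin{equation}
  \Big\langle\sum_{j=1}^p\frac1{1-x_j}\Big\rangle_{\!S}
  =\frac{M\sum_jT_j^{-1}-p^2}{M-2p-1},
\end{equation}
where the average is at fixed $S$. Low transmission thus goes with high rigidity. This is an exact counterpart of the correlation seen numerically in Ref.\ \onlinecite{bulgakov}.

We now let $N\to\infty$ with $n/N\to f$, where $0<f<1$ and $f\neq\frac12$. The span of $u$ is distributed as the span of a complex Gaussian $N\times p$ matrix, so we may take $C\sim\cW_N(1)$. The matrices $C$ and $W$ are independent and orthogonally invariant. Hence $C/N$, $W/M$, and $J$ are asymptotically free \cite{free}. It follows that $G$ and $J^\T GJ$ are asymptotically free as well, because an alternating product of traceless functions of these two is an alternating product of traceless functions of $G$ and of $J$.

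For a distribution of positive eigenvalues $t$, let $h(\lambda)$ be the mean of $t/(\lambda-t)$, and define ${\cal S}(h)$ by $\lambda=(1+h)/[h\,{\cal S}(h)]$. This transform is multiplicative for free factors \cite{voiculescu}. For a normalized Wishart matrix with ratio $y<1$ of dimension to degrees of freedom it equals $1/(1+yh)$, and for the inverse matrix it equals $1-y-yh$. For $L$ we therefore have
\begin{equation}
  {\cal S}(h)=\prod_{i=1}^2\frac{1-y_i-y_ih}{1+y_ih}
  =\prod_{i=1}^2\frac{k_i-w}{k_i+w},
\end{equation}
where $y_1=\lim2p/N$, $y_2=\lim2p/M$, $k_i=2/y_i-1$, and $w=1+2h$. Note that $1<k_1<k_2$. Let $\sigma(x)$ be the limiting density of the $x_j$, normalized to one. With $\lambda=(1+\zeta)/(1-\zeta)$, Eq.\ (\ref{eq:lambda}) gives
\begin{equation}
  w(\zeta)=\int dx\,\sigma(x)\,\frac{\zeta(1-x)}{\zeta^2-x},
  \label{eq:w}
\end{equation}
and the definition of ${\cal S}$ becomes
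\begin{equation}
  \zeta=\Phi(w)\equiv\frac{e_1w^2+e_3}{w^3+e_2w},\qquad w(1)=1 .
  \label{eq:cubic}
\end{equation}
Here $e_1=1+k_1+k_2$, $e_2=k_1+k_2+k_1k_2$, and $e_3=k_1k_2$.

To locate the upper edge $x_+$ of the support, note that $\Phi=1$ at $w=1$, $k_1$, $k_2$, and that the numerator of $\Phi'$ is quadratic in $w^2$. So $\Phi$ has exactly two positive critical points: a minimum at some $w_c$ in $(1,k_1)$ and a maximum in $(k_1,k_2)$. The inverse of $\Phi$ on $[1,w_c)$ continues $w(\zeta)$ as a real analytic function to all $\zeta$ in $(\Phi(w_c),1]$. At $\Phi(w_c)$ it has a square-root branch point. By Eq.\ (\ref{eq:w}), $x_+=\Phi(w_c)^2$. This is the smaller zero of the discriminant of the cubic equation (\ref{eq:cubic}) at $\zeta=\sqrt x$, that is, the smaller root of
\begin{equation}
  4e_2^3x^2-(e_1^2e_2^2+18e_1e_2e_3-27e_3^2)\,x+4e_1^3e_3=0 .
  \label{eq:disc}
\end{equation}
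For $0<x<x_+$ the three roots of the cubic stay distinct, so the branch that leaves the real axis at $x_+$ remains nonreal. Inverting Eq.\ (\ref{eq:w}) gives
\begin{equation}
  \sigma(x)=\frac{|{\rm Im}\,w|}{\pi\sqrt x\,(1-x)},\qquad 0<x<x_+,
\end{equation}
where $w$ is either nonreal root of $\Phi(w)=\sqrt x$.

We must also exclude isolated eigenvalues above $x_+$. This follows from strong asymptotic freeness \cite{fan}: if all polynomials in a family of deterministic matrices converge, in normalized trace and in norm, to those in a limiting family, then the same holds after independent matrices from the Gaussian orthogonal ensemble are added, with free semicircular limits. Here the deterministic matrices are $J$ and the coordinate projections that cut the Gaussian factors of $C$ and $W$ out of such matrices. The spectra of $C/N$ and $W/M$ stay in a compact subset of $(0,\infty)$, so the inverses and square roots in $L$ can be approximated uniformly by polynomials. The norm of $L$ therefore converges to the edge of its limiting spectrum, and $\max_jx_j\to x_+$ in probability.

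For $f<\frac12$ we have $k_{1,2}=1/f\mp1$. Solving Eq.\ (\ref{eq:disc}), we find that the largest phase rigidity attainable with any incoming wave converges to
\begin{align}
  x_+={}&\frac{1+14f+22f^2-10f^3-16f^4-2f^6}{2(1+2f-f^2)^3}
  \nonumber\\
  &-\frac{\sqrt{(1+2f)(1-2f+4f^3)^3}}{2(1+2f-f^2)^3}.
  \label{eq:edge}
\end{align}
It starts as $8f$ for small $f$, is about $0.54$ at $f=\frac1{10}$, and tends to one as $f\to\frac12$. By contrast, a fixed incoming wave has a rigidity of order $1/N$.

It remains to treat the threshold, where $N\to\infty$ at fixed $N-2n$. We order the eigenvalues as $T_1\le T_2\le\ldots$ and $x_1\ge x_2\ge\ldots$. The numbers $p^2T_j$ converge jointly in distribution to the hard-edge Bessel process, whose points are positive and increase to infinity \cite{holcomb}. The leading singular values $\eta_j$ of $Y$ thus satisfy $\eta_j^2T_j\to4$.

Fix $\ell$ and write $Y=O_1\hat\eta\,O_2^\T+Y'$, where the first term contains the $\ell$ largest singular values and $\|Y'\|=\eta_{\ell+1}$. Since $W$ is independent of $Y$, the theorems behind Eqs.\ (\ref{eq:comp1}) and (\ref{eq:comp2}) show that the $\ell\times\ell$ matrices $O_1^\T WO_1$ and $(O_2^\T W^{-1}O_2)^{-1}$ have the distributions $\cW_M(1)$ and $\cW_{M-2p+\ell}(1)$. As $2p/M\to\frac12$, the law of large numbers gives
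\[
  M^{-1}O_1^\T WO_1\to1,\qquad M\,O_2^\T W^{-1}O_2\to2 .
\]
The nonzero singular values of $W^{1/2}O_1\hat\eta\,O_2^\T W^{-1/2}$ are therefore $\sqrt2\,\eta_j[1+o(1)]$. The remainder shifts them by at most $(\|W\|\,\|W^{-1}\|)^{1/2}\eta_{\ell+1}$, and the prefactor converges to $3+2\sqrt2$. The ratio $\eta_{\ell+1}/\eta_j$ tends to zero in probability when first $N$ and then $\ell$ go to infinity. Hence $\lambda_j/\eta_j^2\to2$, or
\begin{equation}
  \frac{1-x_j}{T_j}\to\frac12
  \label{eq:threshold}
\end{equation}
in probability, for each fixed $j$. At threshold, the largest proper rigidities of an individual cavity are thus determined by its smallest transmission eigenvalues. For example, at $N=2n+1$ the density of the $T_j$ is proportional to $|\Delta(T)|$, so $T_1$ exceeds $t$ with probability $(1-t)^{n(n+1)/2}$. Then $n^2(1-x_1)$ becomes exponentially distributed with unit mean.

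In conclusion, we have obtained the distribution of the phase rigidity spectrum of an open chaotic billiard for any numbers of driven and undriven modes, and from it the limit to which wavefront shaping can turn the interior field into a standing wave. The space of driven states is defined by the absence of incoming waves in the undriven modes. Equations (\ref{eq:main}) and (\ref{eq:edge}) therefore remain valid if the driving antennas are not matched, and they contain no fit parameters. We have not treated absorption or imperfect coupling of the undriven modes.

\end{document}
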